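\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\vote}{\mathsf{vote}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\inl}{\mathsf{in}}
\newcommand{\outl}{\mathsf{out}}
\newtheorem{new-claim}{Claim}

\title{Popular Edges under Lower and Upper Quotas: A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Given a bipartite graph with strict preference lists, a quota interval $[\ell(v),u(v)]$ for each vertex $v$, and an edge $e^*$, we want to know whether $e^*$ lies in a popular matching. When all intervals are $[0,1]$, Cseh and Kavitha showed that every popular edge lies in a stable or a dominant matching. We determine exactly the sets of intervals to which their theorem extends. If $u(v)\le \ell(v)+1$ for all $v$, then every popular matching $M$ satisfies $S\cap D\subseteq M\subseteq S\cup D$ for a dominant matching $D$ and a ``recessive'' matching $S$; without lower quotas, recessive means stable. This solves the popular edge problem in $O((k+1)m)$ time, where $m$ is the number of edges and $k$ is the number of vertices with a positive lower quota. As soon as one wider interval is allowed, the structural theorem fails and the problem is NP-complete. In particular, it is NP-complete for hospitals/residents instances in which one hospital has two seats and all others have one. For a stronger, seatwise notion of popularity, our positive results hold for all quotas.
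\end{abstract}

\section{Introduction}
\label{intro}
Our input is a simple bipartite graph $G=(A\cup B,E)$ with $m$ edges and no isolated vertices. Each vertex $v$ strictly ranks its neighbors, or equivalently the set $\delta(v)$ of its edges, and has integer quotas $0\le\ell(v)\le u(v)$. For $M\subseteq E$ write $M(v)=M\cap\delta(v)$. We call $M$ a {\em matching} if $\ell(v)\le|M(v)|\le u(v)$ for all $v$, and we call $v$ {\em full} if $|M(v)|=u(v)$. An ordinary vertex has the interval $[0,1]$, a {\em critical} vertex that must be matched has $[1,1]$, and a hospital with $c$ seats has $[0,c]$. Throughout, $k$ is the number of vertices with $\ell(v)>0$.

Suppose a matching $N$ challenges a matching $M$. The vertex $v$ {\em loses} the edges of $M(v)\setminus N$ and {\em gains} those of $N(v)\setminus M$. A {\em pairing} at $v$ is a set of disjoint pairs $(e,f)$, each consisting of a lost edge $e$ and a gained edge $f$. For each pair, $v$ casts the vote $\vote_v(f,e)$, which is $+1$ if $v$ prefers $f$ to $e$ and $-1$ otherwise. It also casts $+1$ for each unpaired gained edge and $-1$ for each unpaired lost edge. Once a pairing is fixed at every vertex, the {\em score} of $N$ is the sum of all votes. A pairing is {\em complete} if it covers all lost edges or all gained edges at its vertex. The following is the standard notion of popularity under quotas~\cite{BK19,NNRS24}.

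\begin{definition}
A matching $M$ is {\em popular} if every matching $N$ has score at most $0$ against $M$ under all complete pairings. We say $M$ {\em beats} $N$ if this score is negative under all complete pairings.
\end{definition}

The {\em popular edge} problem asks whether a given edge $e^*$ lies in a popular matching. Cseh and Kavitha~\cite{CK18} solved it in linear time when all intervals are $[0,1]$, by proving that a popular edge lies in a stable matching or in a dominant matching. Here $S$ is {\em stable} if every edge $f\notin S$ has a full endpoint that prefers all its edges in $S$ to $f$. Lower quotas can rule out all stable matchings, so we use the mirror image of dominance in their place.

\begin{definition}
A popular matching is {\em dominant} if it beats every larger matching, and {\em recessive} if it beats every smaller matching.
\end{definition}

Without lower quotas, the recessive matchings are precisely the stable ones. This was noted in~\cite{CK18} for one-to-one instances; see Lemma~\ref{lem:pure} for the general case.

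Call an interval $[\ell,u]$ {\em narrow} if $u\le\ell+1$ and {\em wide} otherwise. A vertex with a wide interval may have both a free seat and a partner that it can spare. It could then seat a newcomer in the free seat and leave the old seat empty, without comparing the two partners. To allow this, call a pairing at $v$ {\em admissible} if it covers all gained edges whenever $|M(v)|=u(v)$ and covers all lost edges whenever $|M(v)|=\ell(v)$.

\begin{definition}
A matching $M$ is {\em seatwise popular} if every matching $N$ has score at most $0$ against $M$ under all admissible pairings.
\end{definition}

This is a vertex-by-vertex analogue of the super popularity of Cs\'aji, Kir\'aly, and Yokoi~\cite{CKY24}. Every complete pairing is admissible, so seatwise popular matchings are popular. Conversely, every admissible pairing at $v$ is complete if $|M(v)|$ equals one of the quotas of $v$. Hence:
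\begin{itemize}
\item[$(\ast)$] If $|M(v)|\in\{\ell(v),u(v)\}$ for all $v$, then $M$ is popular if and only if it is seatwise popular. In particular, the two notions coincide when all intervals are narrow.
\end{itemize}
Fig.~\ref{fig:1} shows that they differ in general.

\begin{figure}[h]
\[
\begin{array}{lll@{\qquad\qquad}lll}
h\ & [0,2]:\ & r\succ t & r\ & [0,1]:\ & g\succ h\\
g\ & [0,1]:\ & r\succ t & t\ & [0,1]:\ & g\succ h
\end{array}
\]
\caption{The matching $\{(h,r),(g,t)\}$ is popular but not seatwise popular. The challenger $\{(g,r),(h,t)\}$ scores $0$ if $h$ pairs its two edges, and it scores $1$ if $h$ leaves them unpaired.}
\label{fig:1}
\end{figure}

\subsubsection{Our contribution.}
Our main result classifies all sets of quota intervals.

\begin{theorem}
\label{main-thm}
Let $\mathcal Q$ be any set of quota intervals, and consider the instances in which every vertex has its interval in $\mathcal Q$.
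\begin{enumerate}[(a)]
\item If all intervals in $\mathcal Q$ are narrow, then for every popular matching $M$ there are a recessive matching $S$ and a dominant matching $D$ with $S\cap D\subseteq M\subseteq S\cup D$. In $O((k+1)m)$ time we can find a popular matching that contains a given edge, or report that none exists. The same holds for avoiding a given edge.
\item If $\mathcal Q$ contains a wide interval, then some instance has a popular edge that lies in no recessive and no dominant matching, and the popular edge problem is NP-complete.
\end{enumerate}
\end{theorem}

\begin{enumerate}[(i)]
\item The case $\mathcal Q=\{[0,1]\}$ gives the theorem of~\cite{CK18} with its linear running time. Part~(a) also covers critical vertices on both sides, and many-to-many instances in which each load is prescribed up to rounding. We prove it for seatwise popular matchings under {\em arbitrary} quotas (Theorem~\ref{thm:seat}). The proof certifies $M$ by integer prices on the edges and rounds these prices to either parity.
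\item For part~(b) we show that a single hospital with two seats and two applicants makes the problem NP-complete (Theorem~\ref{thm:hard}). In contrast, without lower quotas the problem takes linear time whenever a stable matching fills every vertex that has several seats (Corollary~\ref{cor:full}).
\item For narrow intervals, we also handle popularity among maximum utility matchings, and we obtain a $1/2$-approximation for the maximum weight popular matching (Corollaries~\ref{cor:utility} and~\ref{cor:approx}).
\end{enumerate}

\subsubsection{Related Results.}
Popularity goes back to G\"ardenfors~\cite{Gar75}. Maximum size popular matchings can be computed efficiently in one-to-one instances~\cite{HK13,Kav14}, with capacities~\cite{BK19}, and with lower quotas on both sides~\cite{Kav21,NNRS24}. These algorithms do not handle a prescribed edge.

The closest work is by Chatterjee and Nimbhorkar~\cite{CN22}. For one-to-one instances with critical vertices on {\em one} side, they proved that every popular edge lies in a minimum size popular matching or in a dominant one, and they gave a polynomial time algorithm. They also found a hospitals/residents instance with a popular edge that lies in no stable and no dominant matching. So the failure of the structural theorem for $\mathcal Q=\{[0,1],[0,2]\}$ is their result. Their example does not determine the complexity of the problem.

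A prescribed edge can also be handled in the settings where minimum cost popular solutions are known to be computable. These include popular maximum matchings in one-to-one instances~\cite{Kav24}, instances with $\ell=u$~\cite{KM23}, and hospitals/residents instances with complete lists~\cite{KM24}. Faenza, Kavitha, Powers, and Zhang~\cite{FKPZ19} showed that in one-to-one instances one forbidden edge is easy, two forced edges are NP-hard, and $1/2$ is the best approximation factor for nonnegative weights unless P${}={}$NP.

Several of our tools have earlier sources. Our prices are an edge version of the dual certificates of~\cite{KMN11,Kav16}. Splitting a one-to-one matching by the parity of its certificate appears in Cseh, Faenza, Kavitha, and Powers~\cite{CFKP22}. Our price adjustment is a form of deferred acceptance~\cite{GS62} with levels~\cite{Kav14}, viewed as a fixed point iteration as in Fleiner~\cite{Fle03}. In the hardness proof, the encoding of literals by $4$-cycles joined by consistency edges is adapted from~\cite{CFKP22}. The new step there is that one spare seat lets a single forced edge force a second one.

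\paragraph{Organization of the paper.}
Section~\ref{sec:char} characterizes seatwise popular matchings by witnesses. Section~\ref{sec:pure} studies the witnesses that certify recessive and dominant matchings. Parts~(a) and~(b) of Theorem~\ref{main-thm} are proved in Sections~\ref{sec:pop-edge} and~\ref{sec:hard}.

\section{A characterization of seatwise popular matchings}
\label{sec:char}

For a vector $p\in\mathbb Z^E$ and an edge $e=(a,b)$ with $a\in A$ and $b\in B$, let $p_a(e)=p(e)$ and $p_b(e)=-p(e)$. One may think of $p(e)$ as a price that $b$ pays to $a$.

\begin{definition}
A {\em witness} of a matching $M$ is a vector $p\in\mathbb Z^E$ such that for every vertex $v$:
\begin{enumerate}[(W1)]
\item $p_v(e)-p_v(f)\ge\vote_v(f,e)$ for all $e\in M(v)$ and $f\in\delta(v)\setminus M$;
\item if $|M(v)|<u(v)$, then $p_v(f)\le-1$ for all $f\in\delta(v)\setminus M$;
\item if $|M(v)|>\ell(v)$, then $p_v(e)\ge-1$ for all $e\in M(v)$.
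\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:witness}
A matching is seatwise popular if and only if it has a witness. This can be tested in polynomial time.
\end{lemma}
\begin{proof}
Let $p$ be a witness of $M$, and let $N$ challenge $M$ with admissible pairings. At a vertex $v$, the vote of a pair $(e,f)$ is at most $p_v(e)-p_v(f)$ by (W1). The vote of an unpaired gained edge $f$ is at most $-p_v(f)$ by (W2). The vote of an unpaired lost edge $e$ is at most $p_v(e)$ by (W3). So the score is at most
\begin{equation}
\label{eq:sum}
\sum_{v\in A\cup B}\Big(\sum_{e\in M(v)\setminus N}p_v(e)-\sum_{f\in N(v)\setminus M}p_v(f)\Big)=0,
\end{equation}
where the equality holds because the two terms of each edge cancel.

For the converse, add a symbol $\star$ with $p(\star)=0$. Each inequality in (W1)--(W3) has the form $p(y)-p(x)\ge c$ with $x,y\in E\cup\{\star\}$. Represent it by an arc $x\to y$ of weight $c$, and say that $v$ {\em owns} this arc. For $v\in A$ the arcs are $f\to e$ of weight $\vote_v(f,e)$, $f\to\star$ of weight $1$, and $\star\to e$ of weight $-1$. For $v\in B$ their directions are reversed. This system of difference constraints has an integer solution unless some simple directed cycle has positive weight, which can be checked in polynomial time.

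Suppose there is such a cycle. Let $Z$ be the set of elements of $E$ on it and let $N=M\oplus Z$. For each edge in $Z$, one endpoint owns the entering arc of the cycle and the other endpoint owns the leaving arc. So the cycle arcs that are owned by $v$ and avoid $\star$ form a pairing at $v$, and those that touch $\star$ correspond to its unpaired edges. The cycle visits $\star$ at most once. Thus $v$ has at most one unpaired gained edge, and has one only if $|M(v)|<u(v)$. Likewise $v$ has at most one unpaired lost edge, and has one only if $|M(v)|>\ell(v)$. Hence $N$ is a matching and the pairings are admissible. The score of $N$ is the weight of the cycle, so $M$ is not seatwise popular. \qed
\end{proof}

Given a witness $p$ of $M$, define the {\em type} of an edge $e$ to be $p(e)\bmod 2$ if $e\in M$, and $(p(e)+1)\bmod 2$ if $e\notin M$. The witness is {\em pure of type $i$} if all edges have type $i$.

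\begin{lemma}
\label{lem:pure}
\begin{enumerate}[(1)]
\item If $S$ has a pure witness of type $0$, then $S$ is recessive, and $|M(v)|\ge|S(v)|$ for every popular matching $M$ and every vertex $v$.
\item If $D$ has a pure witness of type $1$, then $D$ is dominant.
\item If $k=0$, then being stable, being recessive, and having a pure witness of type $0$ are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Prices on $S$ are even, so (W3) gives $p_v(e)\ge0$. Hence the bound~\eqref{eq:sum} is strict whenever some lost edge is unpaired. So $S$ beats every $N$ that has $|N(v)|<|S(v)|$ for some $v$. This includes every smaller matching. No such $N$ is popular, since reversing complete pairings negates the score.

(2) Prices outside $D$ are even, so (W2) gives $p_v(f)\le-2$. Hence the bound~\eqref{eq:sum} is strict whenever some gained edge is unpaired, as happens for every larger matching.

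(3) Let $S$ be stable. Put $p=0$ on $S$. For $f\notin S$, put $p_v(f)=1$ at one full endpoint $v$ that prefers all of $S(v)$ to $f$. This is a pure witness of type $0$, and by~(1) such a witness makes a matching recessive. Finally, suppose an edge $f$ violates the stability of $S$. Add $f$, and at each full endpoint drop an edge that is worse than $f$. The score is $2$ minus the number of dropped edges. So either $S$ is unpopular or it ties with a smaller matching, and $S$ is not recessive. \qed
\end{proof}

The next lemma is needed only for the running times.

\begin{lemma}
\label{lem:bounded}
Every seatwise popular matching $M$ has a witness with $|p(e)|\le4k+2$ for all $e\in E$.
\end{lemma}
\begin{proof}
Take any witness $p$. For each $v$ with $\ell(v)>0$, fix $\mu_v=\min_{e\in M(v)}p_v(e)$. By (W1), $p_v(f)\le\mu_v+1$ for all $f\in\delta(v)\setminus M$.

Consider $e\in M$ with $|p(e)|\ge2$, and let $v$ be its endpoint with $p_v(e)\le-2$. By (W3), $\ell(v)=|M(v)|>0$. Lower $p_v(e)$ to $\min\{p_v(e),\mu_v+2\}$. At $v$, (W1) still holds and (W3) is vacuous. At the other endpoint the change only helps. After doing this for all such $e$, the prices on $M$ lie in a set $\Lambda$ that is the union of $\{-1,0,1\}$ and $k$ blocks of three consecutive integers.

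Define $\varphi:\mathbb Z\to\mathbb Z$ by $\varphi(0)=0$ and by letting $\varphi(j+1)-\varphi(j)$ be $1$ if $\{j,j+1\}$ meets $\Lambda$, and $0$ otherwise. Then $|\varphi|\le4k+2$. We check that $\varphi\circ p$ is a witness. As $\varphi$ is nondecreasing and fixes $\pm1$, it preserves (W2) and (W3). As its steps are at most $1$, it preserves (W1) when the vote is $-1$. When the vote is $+1$, (W1) is a strict inequality between two prices, one of which is in $\Lambda$, and $\varphi$ keeps such an inequality strict. \qed
\end{proof}

\section{The set of pure witnesses}
\label{sec:pure}

In this section we describe the pure witnesses of a fixed type $i\in\{0,1\}$ as the equilibria of a market. We assume $\ell(v)\le|\delta(v)|$ for all $v$, since otherwise there is no matching.

For $q\in\mathbb Z^E$ let $N_q=\{e\in E: q(e)\equiv i \pmod 2\}$. The {\em value} of $e$ for its endpoint $v$ is
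\[
\val_v(e)=\begin{cases}q_v(e)&\text{if } e\in N_q,\\ q_v(e)-1&\text{otherwise.}\end{cases}
\]
In other words, it is $q_v(e)$ rounded down to parity $i$. The vertex $v$ sorts $\delta(v)$ by decreasing value and breaks ties by its preference list. Its {\em choice} $C_v(q)$ consists of the first $\ell(v)$ edges, together with those of the first $u(v)$ edges that have value at least $-1$. This is a prefix of the sorted order, and
\begin{equation}
\label{eq:size}
|C_v(q)|=\max\big\{\ell(v),\ \min\{u(v),\ |\{e\in\delta(v):\val_v(e)\ge-1\}|\}\big\}.
\end{equation}
Let $C_A(q)=\bigcup_{a\in A}C_a(q)$ and $C_B(q)=\bigcup_{b\in B}C_b(q)$. We call $q$ an {\em equilibrium} if $C_A(q)=N_q=C_B(q)$.

\begin{lemma}
\label{lem:equil}
A vector $q$ is an equilibrium if and only if $N_q$ is a matching with witness $q$. This witness is pure of type $i$.
\end{lemma}
\begin{proof}
For $e\in N_q(v)$ and $f\in\delta(v)\setminus N_q$, (W1) reads $\val_v(e)-\val_v(f)\ge1+\vote_v(f,e)$. The left side is even, so this says exactly that $e$ precedes $f$. Thus (W1) says that $N_q(v)$ is a prefix of the order of $v$. Next, (W2) says that if this prefix is shorter than $u(v)$, then all later edges have value at most $-2$. And (W3) says that if it is longer than $\ell(v)$, then all its edges have value at least $-1$. Exactly one prefix with length in $[\ell(v),u(v)]$ has these two properties, namely $C_v(q)$. Purity follows from the definition of $N_q$. \qed
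\end{proof}

Call an edge {\em high} at $q$ if it lies in $C_A(q)\setminus N_q$ or in $N_q\setminus C_B(q)$. Call it {\em low} at $q$ if it lies in $C_B(q)\setminus N_q$ or in $N_q\setminus C_A(q)$. So $q$ is an equilibrium exactly when no edge is high or low. Swapping $A$ with $B$ and negating $q$ swaps high with low. We compare vectors coordinatewise and write $\chi_Z$ for the incidence vector of $Z\subseteq E$.

\begin{lemma}
\label{lem:mono}
\begin{enumerate}[(1)]
\item Let $q\ge q'$ and $q(e)=q'(e)$. If $e$ is high at $q$, then it is high at $q'$. If $e$ is low at $q'$, then it is low at $q$.
\item If $e$ is high at $q$, then it is not low at $q-\chi_{\{e\}}$.
\item If no edge is high at $q$ and $q\ge q^*$ for some equilibrium $q^*$, then $q$ is an equilibrium.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=(a,b)$ with $a\in A$.

(1) In passing from $q$ to $q'$, the edge $e$ keeps both its values, and $e\in N_q$ if and only if $e\in N_{q'}$. The other values can only fall at $a$ and only rise at $b$. So $e\in C_a(q)$ implies $e\in C_a(q')$, and $e\in C_b(q')$ implies $e\in C_b(q)$. Both statements follow.

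(2) If $e\in C_a(q)\setminus N_q$, the decrement changes no value at $a$. So $a$ still chooses $e$, whose price now has parity $i$. If $e\in N_q\setminus C_b(q)$, the decrement changes no value at $b$. So $b$ still does not choose $e$, whose price no longer has parity $i$. In neither case is $e$ low.

(3) As no edge is high, $C_A(q)\subseteq N_q\subseteq C_B(q)$. By~\eqref{eq:size},
\[
|C_A(q)|\ge|C_A(q^*)|=|C_B(q^*)|\ge|C_B(q)|.
\]
So both inclusions are equalities. \qed
\end{proof}

\section{The popular edge problem}
\label{sec:pop-edge}

The quotas in this section are arbitrary. The following algorithm looks for a seatwise popular matching that contains $e^*$. Let $R=4k+3$. We run these steps once for $i=0$ and once for $i=1$.
\begin{enumerate}
\item Set $q(e)=R$ for all $e\in E$.
\item While $e^*\notin N_q$ or some edge is high: subtract $1$ from $q(e^*)$ in the former case, and otherwise from the price of a high edge. Abandon this run if a price would fall below $-R$.
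\item If $q$ is an equilibrium, return $N_q$.
\end{enumerate}
If neither run returns a matching, we report that there is none. To look for a matching that avoids $e^*$, replace the test $e^*\notin N_q$ by $e^*\in N_q$.

\paragraph{Running time of the algorithm.}
There are $O(Rm)$ decrements. Each vertex $v$ stores its $O(R|\delta(v)|)$ possible pairs (value, edge) in sorted order; this array is built by repeating its preference list once per value. It marks the current pair of each edge. It also keeps pointers to the marks of rank $\ell(v)$ and $\min\{u(v),|\delta(v)|\}$, with a sentinel for rank $0$. Membership in $C_v(q)$ can then be tested in constant time.

Marks only move toward the end of the array for $v\in A$, and only toward the front for $v\in B$. So each pointer moves in one direction, at a total cost of $O(R|\delta(v)|)$. In one decrement, the only edges that can enter or leave $C_v(q)$ are the decremented edge and the edges at the old and new pointer positions. Hence the set of high edges is maintained with $O(1)$ tests per decrement. The total time is $O((k+1)m)$.

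\paragraph{Correctness of the algorithm.}
The main step is that a witness can be made pure without touching the edges that already have the desired type.

\begin{lemma}
\label{lem:round}
Let $p$ be a witness of $M$, let $i\in\{0,1\}$, and let $Z$ be the set of edges whose type is not $i$. There is an equilibrium $q$ of type $i$ with $p-\chi_Z\le q\le p+\chi_Z$. In particular, $N_q\setminus Z=M\setminus Z$.
\end{lemma}
\begin{proof}
Let $p^+=p+\chi_Z$ and $p^-=p-\chi_Z$. The following claim is proved at the end of this section.

\begin{new-claim}
\label{clm:ends}
No edge is low at $p^+$, and no edge is high at $p^-$.
\end{new-claim}

Start from $q=p^+$ and, as long as there is a high edge, decrease its price by $1$. We always have $q\ge p^-$, because a high edge $e$ with $q(e)=p^-(e)$ would be high at $p^-$ by Lemma~\ref{lem:mono}(1). So the process stops. No edge ever becomes low: Lemma~\ref{lem:mono}(2) shows this for the decremented edge, and Lemma~\ref{lem:mono}(1) shows it for the others. Hence the final $q$ is an equilibrium. An edge $e\notin Z$ has type $i$ and $q(e)=p(e)$, so $e\in N_q$ if and only if $e\in M$. \qed
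\end{proof}

\begin{theorem}
\label{thm:seat}
For arbitrary quotas and every seatwise popular matching $M$, there are a recessive matching $S$ and a dominant matching $D$, both seatwise popular, with $S\cap D\subseteq M\subseteq S\cup D$. In $O((k+1)m)$ time we can find a seatwise popular matching that contains (or one that avoids) a given edge, or report that none exists.
\end{theorem}
\begin{proof}
Take a witness of $M$ as in Lemma~\ref{lem:bounded}. Lemma~\ref{lem:round} with $i=0$ and $i=1$ gives two equilibria in $[-R,R]^E$; let $S$ and $D$ be their matchings. By Lemmas~\ref{lem:witness}, \ref{lem:pure}, and~\ref{lem:equil}, both are seatwise popular, $S$ is recessive, and $D$ is dominant. The matching $M$ agrees with $S$ on the edges of type $0$ and with $D$ on the edges of type $1$. Therefore $S\cap D\subseteq M\subseteq S\cup D$.

Any matching returned by the algorithm contains $e^*$ and has a witness. Conversely, let $e^*\in M$. We have just seen that for some $i$ there is an equilibrium $q^*\in[-R,R]^E$ with $e^*\in N_{q^*}$. The run for this $i$ maintains $q\ge q^*$. Indeed, an edge $e$ with $q(e)=q^*(e)$ is not high by Lemma~\ref{lem:mono}(1), and $q(e^*)=q^*(e^*)$ implies $e^*\in N_q$. So this run is not abandoned, and by Lemma~\ref{lem:mono}(3) it ends at an equilibrium. The argument for avoiding $e^*$ is the same. \qed
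\end{proof}

Theorem~\ref{main-thm}(a) follows from Theorem~\ref{thm:seat} and $(\ast)$. We note three further consequences.

\begin{corollary}
\label{cor:full}
Suppose there are no lower quotas and some stable matching fills every vertex with $u(v)\ge2$. Then every popular edge lies in a stable or a dominant matching, and the popular edge problem can be solved in $O(m)$ time.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:pure}, every popular matching fills these vertices. So it is seatwise popular by $(\ast)$, and Theorem~\ref{thm:seat} applies. \qed
\end{proof}

\begin{corollary}
\label{cor:utility}
Suppose all intervals are narrow, the edges have rational utilities, and only matchings of maximum total utility take part in elections. Then the conclusions of Theorem~\ref{main-thm}(a) hold, with a polynomial running time.
\end{corollary}
\begin{proof}
The polytope $\{x\in[0,1]^E:\ell(v)\le x(\delta(v))\le u(v)\ \forall v\}$ is integral, as $G$ is bipartite. By complementary slackness, an optimal dual solution describes its optimal face by fixing some edges to $0$ or $1$ and some degrees to a quota. Delete the fixed edges and adjust the quotas accordingly. This gives an instance with narrow intervals and the same elections. \qed
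\end{proof}

This covers the popular critical matchings of~\cite{Kav21}, where the critical vertices need not all be matchable: let the utility of an edge be its number of critical endpoints.

\begin{corollary}
\label{cor:approx}
Suppose all intervals are narrow and $w:E\to\mathbb Q_{\ge0}$. In polynomial time we can find a popular matching whose weight is at least half the maximum weight of a popular matching.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:seat} we have $w(M)\le w(S)+w(D)$. So it suffices to maximize $w(N_q)$ over the equilibria $q\in[-R,R]^E$ of each type. By parts~(1) and~(3) of Lemma~\ref{lem:mono}, these are closed under coordinatewise maximum, and by symmetry under minimum. Encode $q$ by the bits $[q(e)\ge j]$ for $-R<j\le R$. Then $w(N_q)$ is an affine function of the bits. The feasible bit vectors form a sublattice of the cube, so they are described by their constant bits and the valid implications between two bits.

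Run steps~2 and~3 without the test on $e^*$, from any starting vector in $[-R,R]^E$. As in the proof of Theorem~\ref{thm:seat}, this finds the greatest equilibrium in $[-R,R]^E$ below that vector, if there is one. Starting vectors with at most one entry below $R$ thus reveal all constant bits and implications. What remains is a maximum weight closure problem, which reduces to a minimum cut~\cite{Pic76}. \qed
\end{proof}

\subsubsection{Proof of Claim~\ref{clm:ends}.}
Let $\hat p_v(e)=p_v(e)$ for $e\in M$ and $\hat p_v(f)=p_v(f)-1$ for $f\notin M$. The parity of this number is the type of the edge. In this notation the inequalities of (W1), (W2), and (W3) are
\[
\hat p_v(e)-\hat p_v(f)\ge1+\vote_v(f,e),\qquad \hat p_v(f)\le-2,\qquad \hat p_v(e)\ge-1,
\]
and the right side of the first one is $0$ or $2$.

We have $N_{p^+}=M$. At $p^+$, the values for $a\in A$ are the numbers $\hat p_a$ rounded {\em up} to parity $i$. The values for $b\in B$ are the numbers $\hat p_b$ rounded {\em down} to parity $i$. Each rounding is monotone and commutes with adding $2$, so it preserves the first inequality. Thus $M(v)$ is a prefix of the order of $v$, for every vertex $v$.

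Rounding up preserves the third inequality. So for $a\in A$, either $|M(a)|=\ell(a)$ or all edges of $M(a)$ have value at least $-1$. In both cases $M(a)\subseteq C_a(p^+)$.

Rounding down preserves the second inequality. So for $b\in B$, either $|M(b)|=u(b)$ or all edges after $M(b)$ have value at most $-2$. In both cases $C_b(p^+)\subseteq M(b)$.

Hence $C_B(p^+)\subseteq N_{p^+}\subseteq C_A(p^+)$, that is, no edge is low at $p^+$. Swapping $A$ with $B$ and negating all prices gives the statement for $p^-$. \qed

\section{Popular edges with wide intervals}
\label{sec:hard}

We first check that the popular edge problem is in NP for all quotas.

\begin{lemma}
\label{lem:np}
The popularity of a given matching $M$ can be tested in polynomial time.
\end{lemma}
\begin{proof}
Suppose $N$ has positive score under complete pairings. Joining paired edges splits $M\oplus N$ into chains and cycles, and one of them, say $Z$, contributes a positive amount. At each vertex the unpaired edges are all lost or all gained. So $M\oplus Z$ is a matching and the inherited pairings are complete. Its degrees differ from those of $M$ at no more than two vertices.

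Consider the instances obtained as follows: pick two vertices, give each of them the interval $[\ell(v),|M(v)|]$ or $[|M(v)|,u(v)]$, and fix every other degree at $|M(v)|$. By the above, $M$ is popular if and only if it is popular in all these polynomially many instances. Each of them can be tested using $(\ast)$ and Lemma~\ref{lem:witness}. \qed
\end{proof}

\subsection{One hospital with two seats}
\label{sec:one}

We reduce from satisfiability of CNF formulas in which each clause is {\em positive} (has no negated variable) or {\em negative} (has only negated variables). This problem is NP-hard: in any formula, replace $\neg X$ by a new variable $X'$ and add the clauses $X\vee X'$ and $\neg X\vee\neg X'$. We may assume that no clause is empty and that there is a positive clause.

\paragraph{The instance $G$.}
The set $A$ of hospitals contains $g,h,s,x$, and the set $B$ of residents contains $r,t,y,z$. For each occurrence $o$ of a literal there are also hospitals $a_o,a'_o$ and residents $b_o,b'_o$. These four form a $4$-cycle, the {\em square} of $o$. The hospital $h$ has the interval $[0,2]$, and every other vertex has $[0,1]$. The edges leaving the squares are as follows.
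\begin{itemize}
\item A clause with occurrences $o_1,\dots,o_j$ has the {\em links} $(x,b_{o_1}),(a_{o_1},b_{o_2}),\dots,(a_{o_{j-1}},b_{o_j}),(a_{o_j},t)$. We write $\inl(o)$ for the link at $b_o$ and $\outl(o)$ for the link at $a_o$.
\item There is a {\em consistency edge} $(a_o,b_{o'})$ whenever $o$ is a negative and $o'$ a positive occurrence of the same variable.
\item There is an edge $(a_o,z)$ for each positive $o$.
\end{itemize}
The preference lists, which also specify the remaining edges, are given below. The order within a group of edges is arbitrary, and so is the list of $z$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
h: r\succ t & g: r\succ y\succ t & x: y\succ\text{links} & s: y\\
r: g\succ h & t: g\succ h\succ\text{links} & y: x\succ g\succ s &
\end{array}
\]
\[
\begin{array}{l@{\quad}l@{\qquad}l}
\text{all } o & a'_o: b'_o\succ b_o & b'_o: a_o\succ a'_o\\
\text{positive } o & a_o: b_o\succ\outl(o)\succ b'_o\succ z & b_o: a'_o\succ\text{consistency}\succ a_o\succ\inl(o)\\
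\text{negative } o & a_o: b_o\succ\text{consistency}\succ b'_o\succ\outl(o) & b_o: a'_o\succ\inl(o)\succ a_o
\end{array}
\]
There are two exceptions. If $o$ is first in a positive clause, then $b_o$ moves $\inl(o)$ to the top of its list. If $o$ is last in a negative clause, then $a_o$ moves $\outl(o)$ to the top of its list. We set $e^*=(g,t)$.

Each square has the two perfect matchings $T_o=\{(a_o,b_o),(a'_o,b'_o)\}$ and $F_o=\{(a_o,b'_o),(a'_o,b_o)\}$. A matching is {\em regular} if it consists of $(h,r),(g,t),(x,y)$ and one of $T_o,F_o$ for each $o$. It leaves only $s$ and $z$ without a partner. For positive $o$, the {\em gate} of $o$ is $\outl(o)$, and $o$ is {\em closed} if $T_o$ is used. For negative $o$, the gate is $\inl(o)$, and $o$ is closed if $F_o$ is used.

Let $M$ be regular. The {\em weight} of $f\notin M$ is the sum of the votes of its two endpoints for $f$ against their edges in $M$, where $s$ and $z$ vote $+1$. From the lists we read off:
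\begin{itemize}
\item $(g,r)$ has weight $2$ and $(h,t)$ has weight $-2$;
\item the gate of $o$ has weight $-2$ if $o$ is closed, and $0$ otherwise;
\item a consistency edge has weight $2$ if both its occurrences are closed, and at most $0$ otherwise;
\item all other edges outside $M$ have weight $0$.
\end{itemize}
If $|N(h)|\le1$, then $M\oplus N$ consists of disjoint alternating paths and cycles. Each contributes to the score of $N$ the total weight of its edges in $N$, minus the number of its ends that become unmatched.

\begin{lemma}
\label{lem:sound}
If a popular matching $M$ contains $e^*$, then $M$ is regular and the formula is satisfiable.
\end{lemma}
\begin{proof}
The matching $S_0=\{(g,r),(h,t),(x,y)\}\cup\bigcup_oT_o$ is stable. Indeed, each link is ranked below the edge of $S_0$ by one of its endpoints. The same holds for $(h,r)$ at $r$, for $(s,y)$ at $y$, and for every other edge outside $S_0$ at its hospital. By Lemma~\ref{lem:pure}, $M$ matches all residents except possibly $z$.

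Since $g$ is taken by $t$, we have $M(h)=\{(h,r)\}$, and $y$ is matched to $x$ or to $s$. Suppose $(s,y)\in M$. Replace $(g,t)$ and $(s,y)$ by $(h,t)$ and $(g,y)$, using the second seat of $h$. Then $h,g,y$ vote $+1$ and $s,t$ vote $-1$, a contradiction. So $(x,y)\in M$.

The residents of the squares must now be matched to hospitals of the squares, and they use up all of these. Order the squares clause by clause along the links, with the negative clauses first. Every edge between two squares joins a hospital of an earlier square to a resident of a later one. By induction along this order, every square is matched internally. So $M$ is regular.

Suppose some clause has no closed occurrence. Follow the alternating path from $s$ through $y,x$ and the links of this clause to $t,g,r,h$. It crosses a square as $b_o,a_o$ if $T_o\subseteq M$, and as $b_o,a'_o,b'_o,a_o$ otherwise. Its total weight is $2$, and switching along it unmatches only $h$. The score is $1$, a contradiction.

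Suppose both occurrences of a consistency edge $(a_o,b_{o'})$ are closed. Then switching along the path $z,a_{o'},b_{o'},a_o,b'_o$ has score $2-1=1$, again a contradiction.

Set a variable to true if and only if it has a closed positive occurrence. By the last paragraph, every closed occurrence is a true literal. So every clause is satisfied. \qed
\end{proof}

\begin{lemma}
\label{lem:complete}
If the formula is satisfiable, then some regular matching is popular.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Let $M$ be the regular matching that uses $T_o$ exactly when the variable of $o$ is true. The closed occurrences are then the true literals. So each clause has a closed occurrence, and each consistency edge has exactly one. In particular, $(g,r)$ is the only edge of positive weight. Let $N$ be any matching.

\smallskip
\noindent{\em Case 1: $|N(h)|=2$.} Then $(g,r)\notin N$, and on the gained edge $(h,t)$ the votes of $h$ and $t$ cancel. Every other gained edge contributes its weight, which is at most $0$. All remaining votes are negative. So the score is at most $0$.

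\smallskip
\noindent{\em Case 2: $|N(h)|\le1$.} Suppose a component of $M\oplus N$ contributes a positive amount. It must contain $(g,r)$ and no edge of weight $-2$. So it contains $(g,t)$ and $(h,r)$ but not $(h,t)$, and it is a path whose end $h$ becomes unmatched. Its other end does not become unmatched, so by parity it is a hospital with no partner in $M$. Thus the path is $s,y,x,\dots,t,g,r,h$, and it traverses its edges in $N$ from hospital to resident.

If the path uses no consistency edge, then it uses all links of some clause. These include the gate of a closed occurrence. Otherwise it uses a consistency edge $(a_o,b_{o'})$. It can only have entered the negative square of $o$ by $\inl(o)$. As it does not visit $z$, it can only leave the positive square of $o'$ by $\outl(o')$. These two links are the gates of $o$ and $o'$, one of which is closed. Either way the path has an edge of weight $-2$, a contradiction. \qed
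\end{proof}

Lemmas~\ref{lem:np}, \ref{lem:sound}, and~\ref{lem:complete} give the following theorem.

\begin{theorem}
\label{thm:hard}
The popular edge problem is NP-complete, even if one vertex has the interval $[0,2]$ and two neighbors, and all other vertices have the interval $[0,1]$.
\end{theorem}

In these instances every vertex has a unique complete pairing in every election. So the hardness does not depend on which complete pairings are used to define popularity. Giving $e^*$ weight $1$ and all other edges weight $0$ also shows that no positive approximation factor is possible here unless P${}={}$NP, in contrast to Corollary~\ref{cor:approx}.

\subsection{An arbitrary wide interval}

Fix an interval $[\ell,u]$ with $u\ge\ell+2$, and let $G$ be the instance of Section~\ref{sec:one}.

\begin{lemma}
\label{lem:pad}
In polynomial time we can extend $G$, by new vertices and a set $P$ of new edges, to an instance $G^+$ in which all intervals are $[\ell,u]$ and the following hold.
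\begin{enumerate}[(1)]
\item For every matching $N$ of $G$, the set $N\cup P$ is a matching of $G^+$.
\item Every popular matching of $G^+$ is $M\cup P$ for a popular matching $M$ of $G$.
\item If $M$ is regular and popular in $G$, then $M\cup P$ is popular in $G^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $h$ exactly $u-2$ new edges, and give every other vertex of $G$ exactly $u-1$ new edges. Both numbers are at least $\ell$. The new edges go at the top of the lists. New vertices have arbitrary preferences.

\smallskip
\noindent{\em Case 1: $\ell\ge1$.} To create a new edge at $v$, take two fresh copies of $K_{\ell,\ell}$. Delete an edge between $v'$ and $v''$ from the first copy, where $v'$ is on the side of $v$. Join $v$ to $v''$, and join $v'$ to a vertex on the opposite side in the second copy. Every new vertex has degree $\ell$ or $\ell+1$. Every new edge has an endpoint of degree $\ell$, so it lies in all matchings. Thus the matchings of $G^+$ are exactly the sets $N\cup P$ with $N$ a matching of $G$, and the elections are unchanged.

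\smallskip
\noindent{\em Case 2: $\ell=0$.} Let each new edge lead to a new leaf. Then (1) is clear. Suppose a matching of $G^+$ misses a leaf edge at a vertex $v$ of $G$. Add this edge and, if $v$ was full, drop an edge of $G$ at $v$. The score is at least $1$. So every popular matching contains $P$, and (2) follows from (1).

For (3), let $N$ challenge $M\cup P$ with complete pairings. Restore every lost leaf edge to $N$, and delete from $N$ every edge that was paired with one. Keep all pairs whose two edges are unaffected. Each restored edge removes two votes of $-1$, one at each endpoint. Each deleted edge costs at most $2$ more, at its other endpoint. There are no more deleted edges than restored ones, so the score does not decrease.

We check that the result is $N'\cup P$ for a matching $N'$ of $G$, and that the pairings are still complete.
\begin{itemize}
\item A vertex $v\notin\{h,s,z\}$ of $G$ is full in $M\cup P$, so all its gained edges were paired. A gained edge that survives is therefore paired with the single edge of $M(v)$.
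\item Each of $s$ and $z$ has one free seat in $M\cup P$, so it had at most one unpaired gained edge. Only this edge can survive, and no lost edge remains.
\item The hospital $h$ has room for both its edges in $G$. If $(h,r)$ is still lost and $(h,t)$ is still gained, then completeness forced them to be paired with each other.
\end{itemize}
As $M$ is popular in $G$, the new score is at most $0$. Hence so was the score of $N$. \qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{main-thm}(b).}
Take a wide interval $[\ell,u]\in\mathcal Q$. By Lemmas~\ref{lem:sound}--\ref{lem:pad}, the edge $e^*$ is popular in $G^+$ if and only if the formula is satisfiable. Together with Lemma~\ref{lem:np}, this proves NP-completeness.

Now take a satisfiable formula. Every popular matching of $G^+$ that contains $e^*$ is $M\cup P$ with $M$ regular. Replacing $(h,r)$ and $(g,t)$ by $(g,r)$ gives a smaller matching with score $0$, so $M\cup P$ is not recessive. Let $o$ be the first occurrence in a positive clause. The alternating path from $s$ through $y$, $x$, and the square of $o$ to $z$ has weight $0$. Switching along it gives a larger matching with score $0$, so $M\cup P$ is not dominant. \qed

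\subsubsection{Conclusions and Open problems.}
Among the classes of instances defined by a set of quota intervals, the theorem of Cseh and Kavitha extends exactly to those with only narrow intervals. Unless P${}={}$NP, these are also exactly the classes in which the popular edge problem is tractable. Two questions remain. Can the factor $k+1$ in the running time be removed? And since our reduction uses incomplete lists, is the popular edge problem tractable for arbitrary quotas when all lists are complete?

\end{document}
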